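\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\BBB}{\mathcal{B}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\II}{{\mathbb{I}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\WW}{{\mathbb{W}}}

\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Vasiu-Zink windows without deformation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
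We give a short proof that Breuil windows are equivalent to
Dieudonn\'e displays. Over an artinian base, the comparison
morphism is broken into steps through which the Frobenius factors,
and each step induces an equivalence for formal reasons.
\end{abstract}

\maketitle

\section*{Introduction}

We fix an odd prime $p$ and a perfect field $k$ of characteristic $p$.
Let $\FS=W(k)[[t_1,\ldots,t_r,u]]$, and let
$$
E=u^e+a_{e-1}u^{e-1}+\cdots+a_0
$$
have coefficients $a_i\in pW(k)[[t_1,\ldots,t_r]]$, with $a_0/p$
invertible. Put $R=\FS/E\FS$. For $a\in\NN\cup\{\infty\}$ put
$\FS_a=\FS/u^{ae}\FS$ and $R_a=\FS_a/E\FS_a=R/p^aR$, where
$u^\infty=p^\infty=0$. Vasiu and Zink \cite{VZ} construct functors
$$
\kappa_a:(\text{Breuil windows rel.\ $\FS_a\to R_a$})
\to(\text{Dieudonn\'e displays over $R_a$}).
$$

\begin{Thm*}
Each $\kappa_a$, including $\kappa_\infty$, is an equivalence of
categories.
\end{Thm*}

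This is due to Zink \cite{Zink-Windows} for $a=1$, to Vasiu and Zink
\cite{VZ} for $a=\infty$, and to Lau \cite{Lau-Note} in general.
The simplest earlier proof that we know is Lau's, in the form given in
\cite{Lau-Frames}. It thickens the base ring step by step. At each step
one constructs two relative frames, using divided powers and logarithmic
Witt coordinates on the side of displays. A lifting theorem for windows
then shows that on both sides deformations correspond to lifts of the
Hodge filtration. The resulting classification of $p$-divisible groups
over $R$ can also be reached through prismatic Dieudonn\'e theory
\cite{ALB}.

The proof in this note needs none of these tools, nor the case $a=1$ as
an input. The functor $\kappa_a$ is base change along a homomorphism
$\varkappa$ from $\FS_a$ to Zink's ring $\WW(R_a)$. By the usual limit
argument we may pass to an artinian base ring, which then stays fixed.
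Now Zink's ring is obtained from the image of $\varkappa$ by repeatedly
adjoining Verschiebungen, and the Frobenius $f$ and its divided version
$f_1$ send each stage of this process into the previous one.
Similarly, $f$ and $f_1$ shift a finite filtration of the kernel of
$\varkappa$. So it is enough to treat a morphism through which $f$ and
$f_1$ factor. In that case preimages of windows and of homomorphisms are
given by closed formulas (Proposition~\ref{PrCrys}).

Sections \ref{SeWin}, \ref{SeFunc} and \ref{SeDieu} only recall
definitions from \cite{Zink-Disp,Zink-DDisp,Lau-Note}, and the reduction
to artinian rings follows \cite{Lau-Frames}. Factoring a Frobenius
through a thickening is an old device in rigidity arguments; see for
example \cite[Lemma~3]{VZ}. For surjections with nilpotent kernel,
Proposition~\ref{PrCrys} is an easy special case of
\cite[Theorem~3.2]{Lau-Note}. What seems to be new is its use for
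inclusions of subrings of Zink's ring, which replaces the deformation
theory. The description of that ring in Lemma~\ref{LeUnion} is close in
spirit to its characterisation as an initial $\delta$-Cartier ring by
Bhatt, Mathew and Vologodsky \cite{BMV}, which we do not use.

\section{Frames and windows}
\label{SeWin}

We use the language of \cite{Lau-Note}, in the generality needed here.

\begin{Def}
A frame $\FFF=(S,I,R,f,f_1)$ consists of a local ring $S$, a proper
ideal $I$ with quotient $R$, a ring endomorphism $f$ of $S$, and an
$f$-linear map $f_1:I\to S$ such that $f_1(\xi)=1$ for some $\xi\in I$.
\end{Def}

Put $\pi=f(\xi)$. For $x\in I$ we have $f(x)=f_1(x\xi)=\pi f_1(x)$,
so $\pi$ does not depend on the choice of $\xi$.

\begin{Def}
A window $(P,Q,F,F_1)$ over $\FFF$ consists of a finite free $S$-module
$P$, a submodule $Q\supseteq IP$ with $P/Q$ free over $R$, and
$f$-linear maps $F:P\to P$ and $F_1:Q\to P$, such that $P$ is generated
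by $F_1(Q)$ and $F_1(xz)=f_1(x)F(z)$ for $x\in I$ and $z\in P$.
Homomorphisms are $S$-linear maps that respect $Q$, $F$ and $F_1$.
\end{Def}

Since $F(z)=F_1(\xi z)$, we may disregard $F$. As in \cite{Zink-Disp},
we describe windows by matrices. Because $S$ is local, $P$ has a basis
in which $P=S^l\oplus S^d$ and $Q=S^l\oplus IS^d$. Define
$\varphi:Q\to P$ by $\varphi(y,z)=(f(y),f_1(z))$. The window structures
on $(P,Q)$ are exactly the maps $F_1=A\varphi$ with
$A\in\mathrm{GL}_{l+d}(S)$. We speak of the window $A$, the block sizes
$(l,d)$ being understood.

A linear map between two such windows is a block matrix $X=(X_{ij})$.
It respects the submodules $Q$ if and only if $X_{21}$ has entries in
$I$, in which case we call $X$ \emph{admissible}. Then
$\varphi X=\Phi(X)\varphi$, where
$$
\Phi(X)=\begin{pmatrix}
f(X_{11})&\pi f(X_{12})\\ f_1(X_{21})&f(X_{22})
\end{pmatrix}.
$$
The image of $\varphi$ contains the standard basis. Hence $\Phi$
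preserves products and identity matrices, and the homomorphisms
$A\to B$ are the admissible solutions of
\begin{equation}
\label{EqHom}
X=B\,\Phi(X)A^{-1}.
\end{equation}
In particular, an invertible admissible matrix $X$ with the same block
sizes as $A$ is an isomorphism of windows
\begin{equation}
\label{EqIso}
X:\;X^{-1}A\,\Phi(X)\xrightarrow{\;\sim\;}A.
\end{equation}
Note that both admissibility and invertibility of a matrix can be read
off from its image over $R$.

\section{Functoriality}
\label{SeFunc}

\begin{Def}
Let $\FFF$ and $\FFF'$ be frames and let $\tau\in S'$ be invertible.
A ring homomorphism $\alpha:S\to S'$ is a $\tau$-morphism
$\FFF\to\FFF'$ if it sends $I$ into $I'$ and satisfies
$f'\alpha=\alpha f$ and $f_1'\alpha=\tau\cdot\alpha f_1$.
For $\tau=1$ we call it strict.
\end{Def}

A strict morphism $\alpha$ sends $\pi$ to $\pi'$ and thus commutes with
$\Phi$. The base change functor $\alpha_*$ on windows is then given by
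$A\mapsto\alpha(A)$ and $X\mapsto\alpha(X)$.

A $\tau$-morphism $\alpha$ is a strict morphism from $\FFF$ to the frame
$$
\tilde\FFF'=(S',I',R',f',\tau^{-1}f_1').
$$
The rule $(P,Q,F,F_1)\mapsto(P,Q,F,\tau F_1)$ is an isomorphism from the
category of windows over $\tilde\FFF'$ to that over $\FFF'$. The functor
$\alpha_*$ is the strict base change followed by this isomorphism.

\section{Crystalline morphisms}

Following \cite{Lau-Note}, we say that $\alpha$ is \emph{crystalline}
when $\alpha_*$ is an equivalence.

\begin{Prop}
\label{PrCrys}
Let $\alpha:\FFF\to\FFF'$ be a strict morphism which induces an
isomorphism $R\cong R'$. Assume that there are maps $g:S'\to S$ and
$g_1:I'\to S$ with
$$
g\alpha=f,\qquad \alpha g=f',\qquad
g_1\alpha=f_1,\qquad \alpha g_1=f_1'.
$$
Then $\alpha$ is crystalline.
\end{Prop}

\begin{proof}
Since $R\cong R'$, a matrix $X$ over $S$ is admissible, or invertible,
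if and only if $\alpha(X)$ is. For admissible $Y$ over $S'$ put
$$
\Gamma(Y)=\begin{pmatrix}
g(Y_{11})&\pi g(Y_{12})\\ g_1(Y_{21})&g(Y_{22})
\end{pmatrix},
$$
so that $\Gamma\alpha=\Phi$ and $\alpha\Gamma=\Phi'$.

Let $Y:\alpha(A)\to\alpha(B)$ be a homomorphism. By \eqref{EqHom}, a
homomorphism $X:A\to B$ with $\alpha(X)=Y$ can only be
$$
X=B\,\Gamma(Y)A^{-1}.
$$
This matrix does satisfy $\alpha(X)=Y$, by \eqref{EqHom} for $Y$.
Therefore it is admissible with $\Phi(X)=\Gamma(Y)$, so it is a
homomorphism. Thus $\alpha_*$ is fully faithful.

Let $C$ be a window over $\FFF'$. Choose a matrix $A$ over $S$ with the
same image over $R$. Then $Y=C\alpha(A)^{-1}$ is congruent to $1$ modulo
$I'$, hence admissible and invertible. By \eqref{EqIso}, $C$ is
isomorphic to
$$
Y^{-1}C\,\Phi'(Y)=\alpha\bigl(A\,\Gamma(Y)\bigr).
$$
Thus $\alpha_*$ is essentially surjective.
\end{proof}

\section{Dieudonn\'e frames}
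\label{SeDieu}

Let $R$ be an artinian local ring with maximal ideal $\Fm$ and residue
field $k$. We write $f$ and $v$ for the Frobenius and the Verschiebung
of $W(R)$. For an ideal $\Fb\subseteq\Fm$, the Witt vectors with all
components in $\Fb$ and almost all components zero form an ideal
$\hat W(\Fb)$ of $W(R)$. The ring homomorphism $W(R)\to W(k)$ has
nilpotent kernel and a unique section, which commutes with $f$.
Zink's ring is the local ring
$$
\WW(R)=W(k)\oplus\hat W(\Fm)\subseteq W(R).
$$
It is stable under $f$ and, since $p\geq3$, under $v$
\cite[Lemma~2]{Zink-DDisp}. The Verschiebung maps $\WW(R)$ bijectively
onto $\II_R=\Ker(\WW(R)\to R)$, which gives a frame
$$
\FFF_R=(\WW(R),\II_R,R,f,v^{-1}).
$$
For a complete noetherian local ring $R$ with residue field $k$, the
ring $\WW(R)$ and the frame $\FFF_R$ are the projective limits of those
of the rings $R/\Fm^n$. By definition, a Dieudonn\'e display over $R$ is
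a window over $\FFF_R$.

\section{The Breuil frames}

It is convenient to work with a class of rings that is closed under
truncation. From now on $S$ is the quotient of $\FS$ by any proper ideal
generated by monomials in $t_1,\ldots,t_r,u$, and $J\subset S$ is the
ideal generated by these variables. The element $E\in\FS$ can be any
power series whose constant term is $p$ times a unit. We now write
$R=S/ES$. The maximal ideal of this ring is $\Fm=JR$.

Looking at terms of lowest degree, one sees that $E$ is not a zero
divisor in $S$. Let $f$ be the continuous endomorphism of $S$ that acts
on $W(k)$ as the Frobenius and raises each variable to the $p$-th power.
We get a frame
$$
\BBB=(S,ES,R,f,f_1),\qquad f_1(Es)=f(s).
$$

Let $\varkappa:S\to\WW(R)$ be the continuous $W(k)$-algebra homomorphism
that sends each variable, and hence each monomial, to its Teichm\"uller
representative. It commutes with $f$ and lifts the projection $S\to R$.
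Thus $\varkappa(E)=v(\tau)$ for a unique $\tau\in\WW(R)$.
The composite of $\varkappa$ with $\WW(R)\to W(k)$ takes the constant
term. So $\tau$ maps to a unit of $W(k)$ and is therefore a unit. Since
$\varkappa(Es)=v(\tau\,\varkappa f(s))$, we have a $\tau$-morphism
$$
\varkappa:\BBB\to\FFF_R.
$$

For $S=\FS_a$, a Breuil window is a finite free $S$-module $Q$ with a
linear map $\phi:Q\to S\otimes_{f,S}Q$ whose cokernel is a free
$R_a$-module. Breuil windows are identified with windows over $\BBB$ by
taking $P=S\otimes_{f,S}Q$, embedding $Q$ by $\phi$, and setting
$F_1(y)=1\otimes y$; see \cite[Lemma~1]{VZ}. With this identification,
$\kappa_a$ is defined in \cite[\S3]{VZ} to be $\varkappa_*$. So the
theorem of the introduction is the case $S=\FS_a$ of the following.

\begin{Thm}
\label{ThMain}
For every $S$ and $E$ as above, $\varkappa:\BBB\to\FFF_R$ is
crystalline.
\end{Thm}

Put $\tilde v(x)=v(\tau x)$. By Section~\ref{SeFunc} we may replace
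$\FFF_R$ by
$$
\tilde\FFF_R=(\WW(R),\II_R,R,f,\tilde v^{-1}),
$$
which makes $\varkappa$ strict. For $x,y\in\WW(R)$ and $s\in S$, the
usual relations between $f$ and $v$ give
\begin{equation}
\label{EqV}
f\tilde v(x)=\varkappa(f(E))\,x,\qquad
y\,\tilde v(x)=\tilde v(f(y)x),\qquad
\varkappa(Es)=\tilde v(\varkappa f(s)).
\end{equation}
Define additive subgroups $T_0\subseteq T_1\subseteq\cdots$ of $\WW(R)$
by
$$
T_0=\varkappa(S),\qquad T_{n+1}=T_0+\tilde v(T_n).
$$

\begin{Lemma}
\label{LeUnion}
If $J$ is nilpotent, then $\WW(R)$ is the union of the $T_n$.
\end{Lemma}

\begin{proof}
The union $T$ is a $\tilde v$-stable group containing $W(k)$. As $\Fm$
is nilpotent, it suffices to show that
$\hat W(\Fm^j)\subseteq T+\hat W(\Fm^{j+1})$ for $j\geq1$. So we compute
in $W(R/\Fm^{j+1})$ and show that the image $\bar T$ of $T$ contains
$\hat W(\Fb)$, where $\Fb=\Fm^j/\Fm^{j+1}$.

Since $\Fb^2=0$, for $b,b'\in\Fb$ and any Witt vector
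$y=(y_0,y_1,\ldots)$ we have
$$
[b]+[b']=[b+b'],\qquad y[b]=[y_0b].
$$
Hence the set $[\Fb]$ of all $[b]$ is an ideal. Every $b\in\Fb$ is the
image of a sum $s=\sum s_\mu\mu$ with $s_\mu\in S$ and monomials $\mu$
of degree $j$, and $\varkappa(s)=\sum\varkappa(s_\mu)[\mu]=[b]$. Thus
$[\Fb]\subseteq\bar T$. For any ideal $\Fa$ of the Witt ring, $v(\Fa)$
is again an ideal, and it equals $\tilde v(\Fa)$ because $\tau$ is a
unit. So $\bar T$ contains all $v^i[\Fb]$, and their sum is
$\hat W(\Fb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
In the first two steps we assume that $J$ is nilpotent.

\smallskip
\emph{From the image of $\varkappa$ to $\WW(R)$.}
If $T_n$ is a ring, the first relation in \eqref{EqV} gives
$f(T_{n+1})\subseteq T_n$. The second then gives
$T_{n+1}\tilde v(T_n)\subseteq\tilde v(T_n)$, so $T_{n+1}$ is a ring.
Thus all $T_n$ are rings. They are local because they map onto $W(k)$
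with nilpotent kernel. Put $I_n=T_n\cap\II_R$, so that $T_n/I_n=R$.
The third relation gives $I_0=\varkappa(ES)\subseteq\tilde v(T_0)$, and
therefore $I_{n+1}=I_0+\tilde v(T_n)=\tilde v(T_n)$. We have shown that
$$
f(T_{n+1})\subseteq T_n,\qquad \tilde v^{-1}(I_{n+1})=T_n.
$$
As $\tilde v^{-1}(\varkappa(E))=1$, each
$\TTT_n=(T_n,I_n,R,f,\tilde v^{-1})$ is a frame, and
Proposition~\ref{PrCrys} applies to the inclusion
$\TTT_n\to\TTT_{n+1}$ with $g=f$ and $g_1=\tilde v^{-1}$.
Windows and homomorphisms over $\tilde\FFF_R$ are finite matrices, so by
Lemma~\ref{LeUnion} each of them is defined over some $\TTT_n$.
Hence $\TTT_0\to\tilde\FFF_R$ is crystalline.

\smallskip
\emph{From $S$ to the image of $\varkappa$.}
The kernel $K$ of $\varkappa$ lies in $ES\cap J$, as one sees by
projecting $\WW(R)$ to $R$ and to $W(k)$. It is stable under $f$ and
$f_1$ because $\varkappa$ is a morphism of frames. For $i\geq1$ put
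$K_i=K\cap J^i$. If $Es\in K_i$, then $s\in J^i$ since $E$ is not a zero
divisor in $S/J^i$, and so $f_1(Es)=f(s)\in J^{pi}$. Thus $f_1$ and
$f=\pi f_1$ map $K_i$ into $K_{i+1}$. It follows that
$\BBB/K_i=(S/K_i,ES/K_i,R,f,f_1)$ is a frame, and that
Proposition~\ref{PrCrys} applies to $\BBB/K_{i+1}\to\BBB/K_i$, with $g$
and $g_1$ induced by $f$ and $f_1$. We have $\BBB/K_1\cong\TTT_0$, and
$K_i=0$ for large $i$. Hence $\BBB\to\TTT_0$ is crystalline. This proves
the theorem when $J$ is nilpotent.

\smallskip
\emph{Passage to the limit.}
In general, $\varkappa$ is the projective limit of the strict morphisms
$S/J^n\to\WW(R/\Fm^n)$, which we now know to be crystalline.
Admissibility and equation \eqref{EqHom} can be tested level by level,
so $\varkappa_*$ is fully faithful.

Let $C$ be a window over $\tilde\FFF_R$ with reductions $C_n$. To see
that $C$ lies in the essential image, it suffices to find windows $A_n$
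over $S/J^n$ and isomorphisms $Y_n:\varkappa(A_n)\cong C_n$ whose
matrices are compatible under reduction. Choose any $(A_1,Y_1)$.
Given $(A_n,Y_n)$, choose any window $A$ over $S/J^{n+1}$ with an
isomorphism $Y:\varkappa(A)\cong C_{n+1}$, and denote reduction to level
$n$ by a bar. By full faithfulness, $Y_n=\bar Y\varkappa(\bar X)$ for an
isomorphism $\bar X:A_n\cong\bar A$. Lift $\bar X$ to an admissible
matrix $X$, which is necessarily invertible. By \eqref{EqIso} we can
take $A_{n+1}=X^{-1}A\,\Phi(X)$ and $Y_{n+1}=Y\varkappa(X)$.
\end{proof}

\begin{Remark}
The hypothesis $p\geq3$ served only to make $\WW(R)$ stable under $v$.
For $p=2$, the equation $\varkappa(E)=v(\tau)$ still defines a unit
$\tau$ of $W(R)$. If $R$ is artinian, $\tilde v$ maps $W(k)$ onto
$\varkappa(E)W(k)$ and $\hat W(\Fm)$ onto $\hat W(\Fm)\cap\II_R$, hence
$\WW(R)$ bijectively onto $\II_R$. So the frame $\tilde\FFF_R$ exists
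for artinian $R$, and in general by taking the limit. The proof above
then shows that $\BBB\to\tilde\FFF_R$ is crystalline. The use of a
modified Verschiebung for $p=2$, and the equivalence in that case, are
due to Lau \cite{Lau-Relations}.
\end{Remark}

\begin{thebibliography}{BMV}

\bibitem[ALB]{ALB}
J.~Ansch\"utz and A.-C.~Le Bras,
\emph{Prismatic Dieudonn\'e theory},
Forum Math.\ Pi \textbf{11} (2023), e2.

\bibitem[BMV]{BMV}
B.~Bhatt, A.~Mathew and V.~Vologodsky,
\emph{Sheared Witt vectors}, arXiv:2607.01178.

\bibitem[L1]{Lau-Note}
E.~Lau, \emph{A note on Vasiu-Zink windows}, arXiv:0811.4545.

\bibitem[L2]{Lau-Frames}
E.~Lau,
\emph{Frames and finite group schemes over complete regular local
rings}, Doc.\ Math.\ \textbf{15} (2010), 545--569.

\bibitem[L3]{Lau-Relations}
E.~Lau,
\emph{Relations between Dieudonn\'e displays and crystalline Dieudonn\'e
theory}, Algebra Number Theory \textbf{8} (2014), 2201--2262.

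\bibitem[VZ]{VZ}
A.~Vasiu and Th.~Zink,
\emph{Breuil's classification of $p$-divisible groups over regular local
rings of arbitrary dimension}, in: Algebraic and arithmetic structures
of moduli spaces (Sapporo 2007), Adv.\ Stud.\ Pure Math.\ \textbf{58}
(2010), 461--479; arXiv:0808.2792.

\bibitem[Z1]{Zink-Disp}
Th.~Zink, \emph{The display of a formal $p$-divisible group},
Ast\'erisque \textbf{278} (2002), 127--248.

\bibitem[Z2]{Zink-DDisp}
Th.~Zink, \emph{A Dieudonn\'e theory for $p$-divisible groups},
in: Class field theory, its centenary and prospect,
Adv.\ Stud.\ Pure Math.\ \textbf{30} (2001), 139--160.

\bibitem[Z3]{Zink-Windows}
Th.~Zink, \emph{Windows for displays of $p$-divisible groups},
in: Moduli of abelian varieties,
Progr.\ Math.\ \textbf{195} (2001), 491--518.

\end{thebibliography}

\end{document}
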